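\documentclass[11pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\title{A short proof of stable self--similar blowup in energy supercritical Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equivariant Yang--Mills equation in $1+5$ dimensions near Bizo\'n's explicit
self--similar solution. Donninger proved that mode stability of this solution implies its
nonlinear stability. We give a short proof of his theorem, in the same topology and with the same
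rate of convergence. The problem is rewritten as one transport equation in $L^2(-1,1)$, where the
free flow and the projection onto the stable subspace are both explicit. The nonlinear argument
then needs only Picard's theorem and the intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the energy supercritical wave equation
\begin{equation}
\label{eq:main}
\psi_{tt}-\psi_{rr}-\tfrac{2}{r}\psi_r+\tfrac{3}{r^2}F(\psi)=0,\qquad F(\psi)=\psi(\psi+1)(\psi+2),
\end{equation}
which governs $SO(5)$--equivariant Yang--Mills fields on $(1+5)$--dimensional Minkowski space.
Cazenave, Shatah and Tahvildar-Zadeh \cite{CST98} showed that smooth solutions can break down in
finite time, and Bizo\'n \cite{B02} found the explicit example
\[ \psi^T(t,r)=W_0(\tfrac{r}{T-t})-1,\qquad W_0(\rho)=\frac{1-\rho^2}{1+\frac35\rho^2}. \]
Numerical experiments \cite{BC05} suggest that $\psi^T$ describes generic blowup.
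The first rigorous stability result is the following theorem of Donninger \cite{D14}, which we
state precisely as Theorem \ref{thm:main}.

\begin{theorem}[qualitative version]
If $\psi^T$ is mode stable, then all data sufficiently close to those of $\psi^1$ lead to blowup at
a time $T$ near $1$, and the solution converges to $\psi^T$ in the backward lightcone of $(T,0)$.
\end{theorem}

Mode stability was later established by Costin, Donninger, Glogi\'c and Huang \cite{CDGH16}.
The stability of the blowup has since been extended to higher dimensions and to larger regions of
spacetime by Glogi\'c \cite{G22}, \cite{G23} and by Donninger and Ostermann \cite{DO23},
\cite{DO24}. We do not address these extensions. Our aim is a simple proof of the original theorem.

The proof in \cite{D14} uses the Lumer--Phillips theorem, Hardy's inequality, Frobenius theory,
a Riesz projection whose rank has to be computed, resolvent estimates with the Gearhart--Pr\"uss
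theorem, and a Lyapunov--Perron fixed point problem with modified data. In their work on power
nonlinearities, Donninger and Sch\"orkhuber \cite{DS17} streamlined this scheme. They replaced the
resolvent estimates by a compactness argument and selected the blowup time without differentiating
the solution map. As far as we know, however, all existing proofs for Eq.~\eqref{eq:main} still work
with a system in Sobolev--type spaces, a Riesz projection and the fixed point problem with
modified data. The proof below dispenses with all the tools in the above list. It relies only on textbook
functional analysis, and no result from the papers just cited is used in it.

\subsection{The mode stability problem}
Linearize Eq.~\eqref{eq:main} at $\psi^T$. A function of the form $(T-t)^{-\lambda}u(\frac{r}{T-t})$
solves the linearized equation if and only if
\begin{equation}
\label{eq:mode}
M_\lambda u:=-(1-\rho^2)\left[u''+\tfrac2\rho u'\right]+2\lambda\rho u'+\lambda(\lambda+1)u
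+\tfrac{3}{\rho^2}F'(W_0-1)u=0 .
\end{equation}
A nonzero solution $u\in C^\infty[0,1]$ is called a \emph{mode}, and $\lambda\in\mathbb C$ is then
an \emph{eigenvalue of $\psi^T$}. The eigenvalue is \emph{stable} if $\Re\lambda<0$.
Since $\partial_t\psi^T$ solves the linearized equation,
\[ \gamma(\rho):=\rho W_0'(\rho)=-\frac{80\rho^2}{(5+3\rho^2)^2} \]
is a mode with eigenvalue $1$.

\begin{definition}
We call $\psi^T$ \emph{mode stable} if the only modes with $\Re\lambda\geq0$ are the multiples of
$\gamma$, with $\lambda=1$.\footnote{The condition $\lambda=1$ is automatic, because
$M_\lambda\gamma=(\lambda-1)[2\rho\gamma'+(\lambda+2)\gamma]$ and $\gamma$ is not a multiple of a
power of $\rho$.}
\end{definition}

We write $\mu_0$ for the real part of the first stable eigenvalue, that is, for the supremum of
$\Re\lambda$ over all stable eigenvalues, and we set $\omega_0:=\max\{-\frac32,\mu_0\}$.

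\subsection{The main result}
Let
\[ \mc Df:=rf''+5f'+\tfrac3r f=(\tfrac1r\partial_r)^2(r^3f). \]
As in \cite{D14}, $\mc E(R)$ is the completion of
$\tilde{\mc E}(R):=\{(f,g)\in C^3[0,R]\times C^2[0,R]: f(0)=f'(0)=g(0)=0\}$ in the norm
\[ \|(f,g)\|_{\mc E(R)}^2:=\int_0^R|(\mc Df)'(r)|^2dr+\int_0^R|\mc Dg(r)|^2dr. \]
We abbreviate $\psi[t]:=(\psi(t,\cdot),\psi_t(t,\cdot))$ and denote the backward lightcone by
$\mc C_T:=\{(t,r):0\leq t<T,\ 0\leq r\leq T-t\}$.

\begin{theorem}[stable self--similar blowup]
\label{thm:main}
Suppose that $\psi^T$ is mode stable and let $\varepsilon>0$. If $(f,g)\in\mc E(\frac32)$ and
$\|(f,g)-\psi^1[0]\|_{\mc E(\frac32)}$ is small enough, then there is a $T\in(\frac12,\frac32)$
such that Eq.~\eqref{eq:main} has a unique solution $\psi$ in $\mc C_T$ with data $(f,g)$, and
\begin{equation}
\label{eq:conv}
(T-t)^{\frac32}\|\psi[t]-\psi^T[t]\|_{\mc E(T-t)}\leq C_\varepsilon(T-t)^{|\omega_0|-\varepsilon}
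\end{equation}
for all $t\in[0,T)$. The constant $C_\varepsilon$ depends only on $\varepsilon$.
\end{theorem}

Remarks:
\begin{itemize}
\item As in \cite{D14}, solutions live in $\mc C_T$ and are defined by Duhamel's formula, see
Definition \ref{def:sol}. No smallness is assumed in the uniqueness statement.
\item The quantity $(T-t)^{3/2}\|\psi^T[t]\|_{\mc E(T-t)}$ is a positive constant, and the proof
shows that the left--hand side of \eqref{eq:conv} tends to zero. Hence $\psi$ does blow up at time $T$.
\item The hypothesis holds by \cite[Theorem 1.2]{CDGH16}. Numerically, $\mu_0\approx-0.59$
\cite{BC05}.
\end{itemize}

\subsection{An outline of the proof}
We keep the basic strategy of \cite{D14}, which is to perturb $\psi^T$ in similarity coordinates
and to remove the instability by adjusting $T$. The steps, and the origins of the ideas in them,
are as follows.
\begin{enumerate}
\item We encode the pair $(f,g)$ in the single function with even part $(\mc Df)'$ and odd part
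$\mc Dg$. Then $\mc E(R)$ becomes $L^2(-R,R)$, the free flow becomes a translation, and the
nonlinearity is bounded pointwise by the Cauchy--Schwarz inequality. The operator $\mc D$ is taken from
\cite{D14}, and the encoding is a radial form of the Lax--Phillips translation representation
\cite{LP67}. Reductions to transport equations were used for the free flow in \cite{BDS21},
\cite{DO23}. Here the whole nonlinear problem is treated in the scalar unknown.
\item We write down a linear functional $\ell$ that grows exactly like $e^\tau$ along the linearized
flow. Its kernel is the stable subspace. The computation of an algebraic multiplicity is replaced by
the fact that $\gamma(1)\neq0$. Explicit adjoint eigenfunctions were used for a similar purpose by Merle and
Zaag \cite{MZ07} in the one--dimensional semilinear wave equation.
\item We obtain decay on $\ker\ell$ from the compactness of the potential term, an idea from
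\cite{DS17}. Since the stable subspace is already known, it suffices to examine one spectral point
of maximal modulus of the time--one map. The smoothness of the corresponding eigenvector is read off
from an integral formula.
\item We cut off the nonlinearity, as is customary in invariant manifold theory \cite{C81}, so that the
Cauchy problem has a global solution for every $T$. The coefficient of $e^\tau$ in this solution
has the form of the Lyapunov--Perron correction in \cite{D14}, but no modified problem has to be
solved to define it. It changes sign as $T$ varies. When it vanishes, the cutoff is inactive and the
solution decays.
\end{enumerate}

\subsection{Notation}
We write $a\lesssim b$ or $a=O(b)$ if $|a|\leq Cb$ for a constant $C$. The Euler operator is
$\Lambda h(x):=xh'(x)$, whatever the name of the variable. Thus
$\mc D=x^{-1}(\Lambda+1)(\Lambda+3)$, and we use this formula for $x<0$ too. We also set
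$\Delta_*:=\partial_x^2+\frac2x\partial_x-\frac6{x^2}$. The symbol $\|\cdot\|$ denotes the
$L^2$--norm or the associated operator norm. Functions are complex--valued in Section \ref{sec:lin}
and real--valued in Section \ref{sec:nonlin}.

\section{Transformation to a transport equation and similarity coordinates}

\subsection{Averaging operators}
For $h\in L^2(-R,R)$ and an integer $k\geq0$ let
\[ I_kh(x):=x\int_{-1}^1s^kh(xs)ds=x^{-k}\int_{-x}^xz^kh(z)dz. \]
The field and its time derivative will be recovered by means of the two combinations
\[ Ah(x):=\frac{x^2}{16}\int_{-1}^1(1-s^2)^2h(xs)ds,\qquad
Bh(x):=\frac{x}{4}\int_{-1}^1s(1-s^2)h(xs)ds, \]
both of which are even functions of $x$.

\begin{lemma}
\label{lem:I}
The function $I_kh$ is continuous and $|I_kh(x)|\leq|2x|^{1/2}\|h\|$. The operator $I_k$ is compact
on $L^2(-R,R)$ and maps $C^n[-R,R]$ to $C^{n+1}[-R,R]$ for all $n\geq0$. Moreover, for $j=0,1,2$,
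\begin{equation}
\label{eq:A}
\Lambda^jAh=\tfrac{x}{16}\left[I_0-2(-1)^jI_2+(-3)^jI_4\right]h,
\qquad\text{and thus}\qquad|\Lambda^jAh(x)|\lesssim|x|^{\frac32}\|h\|.
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $I_k$ is bounded by $1$ and supported in $|z|\leq|x|$. Hence $I_k$ is
Hilbert--Schmidt, and the Cauchy--Schwarz inequality gives the pointwise bound, including continuity at $0$.
Away from $0$, the function $I_kh$ is locally absolutely continuous with
\[ (I_kh)'(x)=h(x)+(-1)^kh(-x)-k\int_{-1}^1s^kh(xs)ds. \]
The right--hand side belongs to $C^n[-R,R]$ if $h$ does. For even $k$ the same formula gives
\[ \Lambda(xI_kh)=(1-k)xI_kh+x^2[h(x)+h(-x)]. \]
We apply this twice to $Ah=\frac{x}{16}[I_0-2I_2+I_4]h$. The terms with $h(\pm x)$ cancel both
times, since $1-2+1=1+2-3=0$, and \eqref{eq:A} follows.
\end{proof}

\subsection{The higher energy space}
For $(f,g)\in\tilde{\mc E}(R)$ we define a function $J(f,g)$ on $(-R,R)$ by
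\[ J(f,g)(\pm r):=(\mc Df)'(r)\pm\mc Dg(r),\qquad 0<r<R. \]

\begin{lemma}
\label{lem:J}
The map $J$ extends to an isomorphism $\mc E(R)\to L^2(-R,R)$ with
$\|J(f,g)\|=\sqrt2\,\|(f,g)\|_{\mc E(R)}$ and $J^{-1}h=(Ah,Bh)$. For smooth $h$ we have
\begin{equation}
\label{eq:inter}
A(h')=Bh,\qquad B(h')=\Delta_*Ah,\qquad A(\Lambda+2)h=\Lambda Ah,\qquad B(\Lambda+2)h=(\Lambda+1)Bh.
\end{equation}
\end{lemma}

\begin{proof}
The norm identity is the parallelogram law. Let $(f,g)\in\tilde{\mc E}(R)$ and $h=J(f,g)$. Since
$\mc D=(\frac1r\partial_r)^2r^3$ and $\mc Df(0)=0$, repeated integration from $0$ yields
\[ r^3f(r)=\tfrac18\int_0^r(r^2-z^2)^2(\mc Df)'(z)dz,\qquad
r^3g(r)=\tfrac12\int_0^r(r^2-z^2)z\,\mc Dg(z)dz. \]
This says $(f,g)=(Ah,Bh)$. From $\mc Dr^n=(n+1)(n+3)r^{n-1}$ for $n=2,4,\dots$ we see that the range
of $J$ contains all polynomials, so the extension is onto. Finally, $A$ annihilates odd functions,
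$B$ annihilates even functions, and
\[ Ax^n=\frac{x^{n+2}}{(n+1)(n+3)(n+5)}\quad(n\text{ even}),\qquad
Bx^n=\frac{x^{n+1}}{(n+2)(n+4)}\quad(n\text{ odd}). \]
Together with $\Delta_*x^{n+2}=n(n+5)x^n$, this proves \eqref{eq:inter} for polynomials. The general
case follows by approximation in $C^2[-R,R]$.
\end{proof}

\subsection{Formulation of the Cauchy problem}
Eq.~\eqref{eq:main} is the system
\[ \partial_t(\psi,\psi_t)=(\psi_t,\Delta_*\psi)+\left(0,-r^{-2}(9\psi^2+3\psi^3)\right). \]
By the first two identities in \eqref{eq:inter}, $J$ conjugates the linear part of the right--hand
side to $\partial_x$. Furthermore, $\mc Dx^{-2}=x^{-3}(\Lambda^2-1)$ as operators. In terms of
$h(t,\cdot):=J\psi[t]$, Eq.~\eqref{eq:main} therefore reads
\begin{equation}
\label{eq:transport}
h_t=h_x+\mc N(h),\qquad \mc N(h):=x^{-3}(1-\Lambda^2)\left[9(Ah)^2+3(Ah)^3\right].
\end{equation}

\begin{lemma}
\label{lem:N}
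We have $\mc N(h)=\mc N_2(h,h)+\mc N_3(h,h,h)$ with bounded multilinear maps $\mc N_2$, $\mc N_3$ on
$L^2(-R,R)$. In particular, $\mc N$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
By the Leibniz rule and \eqref{eq:A},
\[ |x^{-3}(1-\Lambda^2)(Ah_1\cdots Ah_n)|\lesssim|x|^{\frac{3n}{2}-3}\|h_1\|\cdots\|h_n\|, \]
and the exponent is nonnegative for $n=2,3$.
\end{proof}

The free propagator of Eq.~\eqref{eq:transport} is a translation. Thus, after applying $J$,
Duhamel's formula for Eq.~\eqref{eq:main} in $\mc C_T$ becomes
\begin{equation}
\label{eq:Duhamelh}
h(t,x)=J(f,g)(x+t)+\int_0^t\mc N(h(t',\cdot))(x+t-t')dt',\qquad|x|<T-t.
\end{equation}

\subsection{Similarity coordinates}
We set
\[ \tau:=\log\frac{T}{T-t},\qquad\rho:=\frac{x}{T-t},\qquad\Psi(\tau)(\rho):=(T-t)^2h(t,x), \]
and work in $X:=L^2(-1,1)$. Then $\psi(t,r)=A\Psi(\tau)(\frac{r}{T-t})$ and
$\mc N(\Psi(\tau))(\rho)=(T-t)^3\mc N(h(t,\cdot))(x)$, so Eq.~\eqref{eq:Duhamelh} turns into
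\begin{equation}
\label{eq:DuhamelPsi}
\Psi(\tau)=S_0(\tau)\Psi(0)+\int_0^\tau S_0(\tau-\sigma)\mc N(\Psi(\sigma))d\sigma,\qquad
\Psi(0)(\rho)=T^2J(f,g)(T\rho),
\end{equation}
where
\[ S_0(\tau)h(\rho):=e^{-2\tau}h\left(1-e^{-\tau}(1-\rho)\right). \]

\begin{definition}
\label{def:sol}
We call $\psi$ a \emph{solution in $\mc C_T$ with data $(f,g)$} if the corresponding $\Psi$ belongs
to $C([0,\infty),X)$ and satisfies Eq.~\eqref{eq:DuhamelPsi}.
\end{definition}

For every $T$, the solution $\psi^T$ corresponds to the static function
\[ H:=J\psi^1[0]=J(W_0-1,\gamma). \]
It is smooth on $\R$, because $W_0-1$ and $\gamma$ are smooth, even and vanish at $0$.
By Lemma \ref{lem:J}, the perturbation\footnote{The unknown $(\phi_1,\phi_2)$ of \cite{D14} is
related to $\Phi$ by $\Phi(\pm\rho)=\phi_2'(\rho)\pm(\frac1\rho\partial_\rho)^2\phi_1(\rho)$, up to a
shift in $\tau$. Under this identification the two notions of solution agree.} $\Phi:=\Psi-H$ satisfies
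\begin{equation}
\label{eq:norm}
\|\Phi(\tau)\|=\sqrt2\,(T-t)^{\frac32}\|\psi[t]-\psi^T[t]\|_{\mc E(T-t)}.
\end{equation}

\section{Linear perturbation theory}
\label{sec:lin}

In this section we linearize at $H$ and show that the linearized flow decays on an explicit
hyperplane.

\subsection{Well--posedness of the linear problem}
From its formula, $S_0$ is a strongly continuous semigroup on $X$, and a change of variables gives
\[ \|S_0(\tau)\|\leq e^{-\frac32\tau}. \]
Its generator $L_0$ acts on $C^\infty[-1,1]$ by $L_0h=h'-(\Lambda+2)h$. This subspace is dense and
$S_0$--invariant, hence a core \cite[Proposition II.1.7]{EN00}. The derivative of $\mc N$ at $H$ is
\[ L'h:=\mc D(VAh),\qquad V(\rho):=\frac{6-3F'(W_0(\rho)-1)}{\rho^2}=\frac{144(5-\rho^2)}{(5+3\rho^2)^2}. \]
By \eqref{eq:A} we have $L'=a_0I_0+a_2I_2+a_4I_4$ with $a_k\in C^\infty[-1,1]$. So Lemma \ref{lem:I}
shows that
\begin{equation}
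\label{eq:smoothing}
L'\text{ is compact on }X,\qquad L'X\subset C[-1,1],\qquad L'C^n[-1,1]\subset C^{n+1}[-1,1].
\end{equation}
Since $L'$ is bounded, $L:=L_0+L'$ has the same domain and cores as $L_0$ and generates a strongly
continuous semigroup $S$ with
\begin{equation}
\label{eq:S}
S(\tau)h=S_0(\tau)h+\int_0^\tau S_0(\tau-\sigma)L'S(\sigma)h\,d\sigma,
\end{equation}
see \cite[Theorem III.1.3 and Corollary III.1.7]{EN00}.

\subsection{Eigenvectors of the generator}
Let $h\in C^\infty[-1,1]$. Then $L'h=J(0,VAh)$, which means $AL'h=0$ and $BL'h=VAh$. With
\eqref{eq:inter} we obtain
\begin{align}
A(\lambda-L)h&=(\Lambda+\lambda)Ah-Bh, \label{eq:AL}\\
B(\lambda-L)h&=(\Lambda+\lambda+1)Bh-(\Delta_*+V)Ah. \nonumber
\end{align}
The operator in Eq.~\eqref{eq:mode} is $M_\lambda=(\Lambda+\lambda+1)(\Lambda+\lambda)-\Delta_*-V$.
Eliminating $Bh$ therefore gives the identity
\begin{equation}
\label{eq:key}
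\left[B+(\Lambda+\lambda+1)A\right](\lambda-L)h=M_\lambda Ah,
\end{equation}
on which the next two lemmas are based.

\begin{lemma}
\label{lem:eigen}
Let $h$ be an eigenvector of $L$ with eigenvalue $\lambda$, where $\Re\lambda>-\frac32$. Then $Ah$
is a mode with eigenvalue $\lambda$, and $Bh=(\Lambda+\lambda)Ah$.
\end{lemma}

\begin{proof}
We have $h=(\lambda-L_0)^{-1}L'h=\int_0^\infty e^{-\lambda\tau}S_0(\tau)L'h\,d\tau$, that is,
\[ h(\rho)=\int_0^1s^{\lambda+1}(L'h)\left(1-s(1-\rho)\right)ds. \]
As $s^{\lambda+1}$ is integrable, $h$ belongs to $C^n[-1,1]$ whenever $L'h$ does. By
\eqref{eq:smoothing} and induction, $h$ is smooth, and so is $Ah$. Now \eqref{eq:key} gives
$M_\lambda Ah=0$, and \eqref{eq:AL} gives $Bh=(\Lambda+\lambda)Ah$. In particular $Ah\neq0$, since
otherwise $h=J(Ah,Bh)=0$.
\end{proof}

\subsection{Construction of the projection}
We define
\[ G:=(\Lambda+2)H,\qquad
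\ell(h):=\frac{1}{\gamma(1)^2}\int_0^1\rho^2\gamma(\rho)\left[Bh+(\Lambda+2)Ah\right](\rho)\,d\rho, \]
where $\gamma(1)=-\frac54$. The functional $\ell$ is bounded on $X$ by Lemma \ref{lem:I}. From
$AH=W_0-1$, $BH=\gamma$ and \eqref{eq:inter} we get
\begin{equation}
\label{eq:G}
AG=\gamma,\qquad BG=(\Lambda+1)\gamma.
\end{equation}

\begin{lemma}
\label{lem:ell}
We have $\ell(G)=1$, $S(\tau)G=e^\tau G$, and $\ell(S(\tau)h)=e^\tau\ell(h)$ for all $h\in X$.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, the integrand in $\ell(G)$ is $\rho^2\gamma\,(2\Lambda+3)\gamma=(\rho^3\gamma^2)'$, so
$\ell(G)=1$. Next, \eqref{eq:AL} and \eqref{eq:G} give $A(1-L)G=0$, and then \eqref{eq:key} gives
$B(1-L)G=M_1\gamma=0$. Thus $LG=G$. For the last claim, note that
\[ \rho^2M_1u=-\left[\rho^2(1-\rho^2)u'\right]'+(6+2\rho^2-\rho^2V)u \]
is a symmetric expression whose leading coefficient vanishes at $0$ and at $1$. For smooth $h$,
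Eq.~\eqref{eq:key} and two integrations by parts yield
\[ \gamma(1)^2\,\ell((1-L)h)=\int_0^1\rho^2\gamma\,M_1Ah\,d\rho=\int_0^1\rho^2(M_1\gamma)\,Ah\,d\rho=0. \]
Smooth functions form a core, so $\ell(Lh)=\ell(h)$ for all $h$ in the domain of $L$. For such $h$
we get $\frac{d}{d\tau}\ell(S(\tau)h)=\ell(S(\tau)h)$, and the claim follows by density.
\end{proof}

Consequently, $Qh:=h-\ell(h)G$ is a bounded projection onto $Y:=\ker\ell$ that commutes with $S(\tau)$.

\subsection{Decay on the stable subspace}
The following result is the only place where mode stability is used.

\begin{proposition}
\label{prop:decay}
If $\psi^T$ is mode stable, then there is an $\omega_*<0$ with $\omega_*\leq\omega_0$ such that
\[ \lim_{\tau\to\infty}e^{-\omega\tau}\|S(\tau)Q\|=0\qquad\text{for all }\omega>\omega_*. \]
\end{proposition}

\begin{proof}
Let $e^{\omega_*}$ be the larger of $e^{-3/2}$ and the spectral radius of $S(1)|_Y$. The limit
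then follows from the spectral radius formula and the semigroup property. If $\omega_*=-\frac32$ we
are done. So we assume $\omega_*>-\frac32$ and show that $\omega_*$ is the real part of a stable
eigenvalue of $\psi^T$.

Choose a point $e^\mu$ in the spectrum of $S(1)|_Y$ with $\Re\mu=\omega_*$. It lies on the boundary
of the spectrum and is therefore an approximate eigenvalue \cite[Proposition IV.1.10]{EN00}: there are
unit vectors $h_n\in Y$ with $(S(1)-e^\mu)h_n\to0$. Along a subsequence, $h_n$ converges weakly to some
$h_\infty\in Y$, and $S(1)h_\infty=e^\mu h_\infty$. Suppose $h_\infty=0$. Then
$\|L'S(\sigma)h_n\|\to0$ for every $\sigma$, because $L'$ is compact. By \eqref{eq:S} and dominated
convergence,
\[ e^{\omega_*}=\lim_{n\to\infty}\|S(1)h_n\|=\lim_{n\to\infty}\|S_0(1)h_n\|\leq e^{-\frac32}, \]
a contradiction. Hence $\tau\mapsto e^{-\mu\tau}S(\tau)h_\infty$ is a nonzero continuous function of
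period $1$, and it has a nonzero Fourier coefficient
\[ h:=\int_0^1e^{-\lambda\tau}S(\tau)h_\infty\,d\tau\in Y,\qquad\lambda\in\mu+2\pi i\mathbb Z. \]
By periodicity, $S(\tau)h=e^{\lambda\tau}h$, so $Lh=\lambda h$. By Lemma \ref{lem:eigen}, $Ah$ is a mode
with eigenvalue $\lambda$.

If $\Re\lambda\geq0$, mode stability gives $\lambda=1$ and $Ah=c\gamma$ with $c\neq0$. Then
$Bh=c(\Lambda+1)\gamma$, so $h=cG$ by \eqref{eq:G}. This is impossible because $\ell(h)=0$ and
$\ell(G)=1$. Thus $\lambda$ is stable, and $\omega_*=\Re\lambda$ is negative and at most $\mu_0$.
\end{proof}

\section{Nonlinear perturbation theory}
\label{sec:nonlin}

We now assume that $\psi^T$ is mode stable. Let $\delta\in(0,\frac12)$ be a small parameter and
consider data with
\[ J(f,g)=H+v,\qquad\|v\|_{L^2(-\frac32,\frac32)}\leq\delta^2. \]
By Lemma \ref{lem:J} these data form a ball around $\psi^1[0]$ in $\mc E(\frac32)$. All implicit
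constants below are independent of $\delta$, $v$, $T$ and $\varepsilon$.

\subsection{The truncated problem}
For $|T-1|\leq\delta$, the initial value of $\Phi=\Psi-H$ is
\[ U(T)(\rho):=T^2(H+v)(T\rho)-H(\rho). \]
The map $T\mapsto U(T)\in X$ is continuous, since dilations are strongly continuous on $L^2$. As $H$
is smooth and $\partial_T[T^2H(T\rho)]|_{T=1}=G(\rho)$, Taylor's theorem gives
\begin{equation}
\label{eq:U}
\|U(T)-(T-1)G\|\lesssim\delta^2.
\end{equation}

By Lemma \ref{lem:N}, the remainder $N(h):=\mc N(H+h)-\mc N(H)-L'h$ is the sum of a bounded quadratic
and a bounded cubic term. Let $\pi_\delta$ be the radial retraction of $X$ onto the closed ball of radius
$\delta$, and put $N_\delta:=N\circ\pi_\delta$. Then $N_\delta$ is globally Lipschitz and
\begin{equation}
\label{eq:Ndelta}
\|N_\delta(h)\|\lesssim\min\{\delta,\|h\|\}^2.
\end{equation}
By Picard iteration, the equation
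\begin{equation}
\label{eq:trunc}
\Phi(\tau)=S(\tau)U(T)+\int_0^\tau S(\tau-\sigma)N_\delta(\Phi(\sigma))d\sigma
\end{equation}
has a unique solution $\Phi_T\in C([0,\infty),X)$. By Gronwall's inequality, $\Phi_T(\tau)$ depends
continuously on $T$ for each fixed $\tau$.

\subsection{The choice of the blowup time}
We select $T$ so that $\ell(\Phi_T)$ has no exponentially growing part.

\begin{lemma}
\label{lem:T}
If $\delta$ is small enough, there is a $T\in(1-\delta,1+\delta)$ such that $\|U(T)\|\lesssim\delta^2$ and
\begin{equation}
\label{eq:unstable}
\ell(\Phi_T(\tau))=-\int_\tau^\infty e^{\tau-\sigma}\ell\left(N_\delta(\Phi_T(\sigma))\right)d\sigma
\qquad\text{for all }\tau\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The real--valued function
\[ c(T):=\ell(U(T))+\int_0^\infty e^{-\sigma}\ell\left(N_\delta(\Phi_T(\sigma))\right)d\sigma \]
is continuous on $[1-\delta,1+\delta]$ by \eqref{eq:Ndelta} and dominated convergence. From
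\eqref{eq:U}, \eqref{eq:Ndelta} and $\ell(G)=1$ we get $c(T)=T-1+O(\delta^2)$. For small $\delta$ it
follows that $c(1-\delta)<0<c(1+\delta)$, so $c$ has a zero $T$. At this zero $|T-1|\lesssim\delta^2$,
and thus $\|U(T)\|\lesssim\delta^2$ by \eqref{eq:U}. Applying $\ell$ to Eq.~\eqref{eq:trunc} and using
Lemma \ref{lem:ell} and $c(T)=0$, we obtain \eqref{eq:unstable}.
\end{proof}

\subsection{Existence and decay for the original problem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $T$ from Lemma \ref{lem:T} and write $\Phi:=\Phi_T=Q\Phi+\ell(\Phi)G$. For $\tau,s\geq0$,
Eq.~\eqref{eq:trunc} gives
\[ Q\Phi(\tau+s)=S(s)Q\Phi(\tau)+\int_\tau^{\tau+s}S(\tau+s-\sigma)QN_\delta(\Phi(\sigma))d\sigma. \]
By Proposition \ref{prop:decay}, $\|S(\cdot)Q\|$ is bounded and integrable on $[0,\infty)$. Together
with \eqref{eq:unstable} and \eqref{eq:Ndelta} this yields
\begin{equation}
\label{eq:basic}
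\|\Phi(\tau+s)\|\leq\|S(s)Q\|\,\|\Phi(\tau)\|+C\sup_{\sigma\geq\tau}\min\{\delta,\|\Phi(\sigma)\|\}^2
\end{equation}
with an absolute constant $C$. We set $m(\tau):=\sup_{\sigma\geq\tau}\|\Phi(\sigma)\|$.

\emph{Existence and uniqueness.} With $\tau=0$, estimate \eqref{eq:basic} shows $m(0)\lesssim\delta^2$.
For small $\delta$ we thus have $m(0)\leq\delta$, and the cutoff is never active. Inserting
\eqref{eq:S} into \eqref{eq:trunc} and using Fubini's theorem, we find
\[ \Phi(\tau)=S_0(\tau)U(T)+\int_0^\tau S_0(\tau-\sigma)\left[L'\Phi(\sigma)+N(\Phi(\sigma))\right]d\sigma. \]
The bracket equals $\mc N(H+\Phi(\sigma))-\mc N(H)$ and $H$ is a static solution, so $\Psi:=H+\Phi$
solves Eq.~\eqref{eq:DuhamelPsi}. Any two continuous solutions of that equation are bounded on compact
intervals, so they coincide by Lemma \ref{lem:N} and Gronwall's inequality.

\emph{Decay.} Applying \eqref{eq:basic} at all times later than or equal to $\tau$, we get
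\[ m(\tau+s)\leq\left[\|S(s)Q\|+Cm(0)\right]m(\tau). \]
Choose $\omega\in(\omega_*,0)$ with $\omega\leq\omega_0+\varepsilon$. By Proposition \ref{prop:decay} we
can fix $s>0$ with $\|S(s)Q\|\leq\frac12e^{\omega s}$. Both $\omega$ and $s$ depend only on
$\varepsilon$. If $\delta$ is small enough, then also $Cm(0)\leq\frac12e^{\omega s}$, and hence
$m(ns)\leq e^{\omega ns}m(0)$ for all $n\in\mathbb N$. Since $m$ is nonincreasing and $m(0)\leq1$,
\[ \|\Phi(\tau)\|\leq e^{\omega(\tau-s)}\leq e^{-\omega s}e^{(\omega_0+\varepsilon)\tau}
=e^{-\omega s}\left(\frac{T-t}{T}\right)^{|\omega_0|-\varepsilon}. \]
In view of \eqref{eq:norm} and $T\in(\frac12,\frac32)$, this proves \eqref{eq:conv}.
\end{proof}

\end{document}
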